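# A short proof of the restriction property of annulus SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhan proved that, for $\kappa\le4$, restricting his reversible annulus SLE to a subdomain changes its law by the exponential of a Brownian loop mass. We give a short proof, for all parameters and for both doubly and simply connected subdomains. It needs no uniform bound on a martingale, no asymptotic estimate for the partition function, and no reversibility. It also shows that the curve converges to its marked point.

## 1. Introduction

Fix $\kappa\in(0,4]$ and put
$$b=\frac{6-\kappa}{2\kappa},\qquad c=(3\kappa-8)b,\qquad \tilde b=\frac{b(\kappa-2)}4=\frac16\Big(b+\frac c2\Big).$$
Let $\mathbb A_p=\{e^{-p}<|z|<1\}$, $|z_0|=1$ and $|w_0|=e^{-p}$. Write $\ell_\Omega(A,B)$ for the mass, under the Brownian loop measure $\mu_{\rm loop}$, of the loops in $\Omega$ that meet both $A$ and $B$. The normalization of $\mu_{\rm loop}$ and the definition of annulus SLE are recalled in §2.

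**Theorem 1** (Zhan [Z3, Theorems 1.1 and 1.2]). *Let $p>0$ and $s\in\mathbb R$. Let $\nu$ be the law of the annulus SLE$(\kappa;\Lambda_{\kappa;\langle s\rangle})$ trace $\beta$ in $\mathbb A_p$ from $z_0$ with marked point $w_0$. Let $L\subset\mathbb A_p$ and $\nu_L$ be as in one of the following cases.*

*(a) $\mathbb A_p\setminus L$ is a doubly connected domain, $L$ is at positive distance from $z_0$ and from the inner circle, and $\nu_L$ is the law of annulus SLE$(\kappa;\Lambda_{\kappa;\langle s\rangle})$ in $\mathbb A_p\setminus L$ from $z_0$ with marked point $w_0$.*

*(b) $\mathbb A_p\setminus L$ is a simply connected domain, $L$ is at positive distance from $z_0$ and $w_0$, and $\nu_L$ is the law of chordal SLE$_\kappa$ in $\mathbb A_p\setminus L$ from $z_0$ to $w_0$.*

*Then there is a constant $Z\in(0,\infty)$ such that, for curves modulo time change,*
$$d\nu_L=Z^{-1}\,\mathbf 1_{\{\beta\cap L=\emptyset\}}\,e^{c\,\ell_{\mathbb A_p}(\beta,L)}\,d\nu .$$

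### Previous proofs

I know of two proofs that cover all $\kappa\le 4$.

Zhan [Z3] follows the martingale method of Lawler, Schramm and Werner [LSW]. Most of the work goes into bounding a local martingale uniformly and finding its limit. This takes estimates for a Feynman–Kac expectation (§4.3 there), distortion estimates (§6.1), and a compactness argument for domains (§6.2). That $\beta$ ends at $w_0$ is imported from the reversibility theory of [Z2]. Case (b) needs a second run of the argument, which is sketched.

Lawler [L] defines a measure on curves by the restriction rule, so the work lies in identifying it with Zhan's process. He compares the loop measures of the annulus and its cover, passes through an auxiliary "locally chordal" SLE, analyses a Feynman–Kac formula for the partition function, and compares with radial SLE. Along the way he constructs the drift independently of [Z2].

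The later papers [JL, HLW] build on these works. For $\kappa=4$, [AB] constructs Lawler's measure from the Gaussian free field.

### What is new

The theorem is not new; the contribution is the proof. We first show that chordal SLE in a simply connected subdomain is absolutely continuous with respect to Zhan's process with fixed winding. This has three advantages.

1. The local density only has to stay bounded along each path of *chordal* SLE, whose endpoint is already known. No uniform bound or compactness is needed, and one length–area inequality handles the geometry.
2. The Feynman–Kac expectation need not be estimated. The trivial lower bound $1$ gives absolute continuity, and martingale convergence then identifies the density.
3. Zhan's curve now converges to its target with positive probability. This is a tail event of a one-dimensional diffusion, so it has probability one. Reversibility is not needed.

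Both cases of Theorem 1 follow from the resulting identity. We use no auxiliary or radial SLE, no second Feynman–Kac formula, and no lemma of [Z3] or [L]. From [Z2] we take only the construction of the drift that appears in the statement.

Several ingredients are borrowed. The Itô computation in Lemma 3 is that of [LSW], as adapted in [Z3]. Extremal length near the target is used in [Z3]. Reading the Feynman–Kac formula as a change of measure goes back, in this setting, to [Z2]. Patching together simply connected subdomains is Lawler's idea [L].

## 2. Definitions and quoted facts

Throughout, the variables $(r,x)\in(0,\infty)\times\mathbb R$ and $(u,y)$ are related by
$$u=\pi^2/r,\qquad y=\pi x/r .$$
Primes denote derivatives in the space variable. When a time $t\in[0,p)$ is present, $r=p-t$. Thus $u$ increases from $u_0=\pi^2/p$ to $\infty$, and $du=(\pi/r)^2dt$. Let $\mathbb S_r=\{0<\operatorname{Im}z<r\}$, which covers $\mathbb A_r$ by $z\mapsto e^{iz}$.

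### The annulus Loewner equation

Put
$$\chi(u)=\sum_{n\ge1}\sinh^{-2}(nu),\qquad \rho(r)=\frac{\pi^2}{r^2}\Big(\frac16-\chi(u)\Big),$$
$$\vartheta(u,y)=\prod_{n\ge1}(1-e^{-2nu})(1+e^{y-2nu})(1+e^{-y-2nu}).$$
Note that $\vartheta(u,y)\to1$ when $2u-|y|\to\infty$. The Loewner vector field, and its real part on the top of the strip, are [Z2, §2]
$$\mathbf H(r,z)=\frac\pi r\,\mathrm{P.V.}\sum_{n\in\mathbb Z}\coth\frac{\pi(z-2\pi n)}{2r}-\frac zr=\frac2z+\Big(\rho(r)-\frac1r\Big)z+O(z^3),\tag{1}$$
$$\mathbf H_I(r,x)=\operatorname{Re}\mathbf H(r,x+ir)=\frac\pi r\Big(\tanh\frac y2+2\frac{\vartheta'}{\vartheta}(u,y)\Big)-\frac xr.\tag{2}$$

Choose lifts $x_0\in\mathbb R$ of $z_0$ and $w\in\mathbb R+ip$ of $w_0$. For $\xi\in C[0,p)$ with $\xi_0=x_0$, let
$$\partial_tg_t(z)=\mathbf H(r,g_t(z)-\xi_t),\qquad g_0(z)=z.$$
Our driving functions will almost surely generate a simple trace $\beta=e^{i\eta}$ with $\eta(0)=x_0$. Then $g_t$ maps $\mathbb S_p\setminus(\eta[0,t]+2\pi\mathbb Z)$ conformally onto $\mathbb S_r$. It sends the top line to the top line and $\eta(t)$ to $\xi_t$, and it commutes with translation by $2\pi$. With $X_t=\xi_t-\operatorname{Re}g_t(w)$, we have
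$$dX_t=d\xi_t+\mathbf H_I(r,X_t)\,dt,\qquad d\log g_t'(w)=\mathbf H_I'(r,X_t)\,dt.\tag{3}$$
Put $Y_u=\pi X_t/r$. Each of the paths $\xi$, $X$, $Y$ determines the other two.

### Zhan's drift

Let $\tau=\kappa/2-2\le0$ and $\sigma=4/\kappa-1\ge0$. Let $\mathbb P_{u,y}$ be the law of the diffusion
$$dY_v=\sqrt\kappa\,dB_v+\tau\tanh(Y_v/2)\,dv,\qquad v\ge u,\quad Y_u=y.\tag{4}$$
With $V(u,y)=\frac\sigma2\sum_{n\ne0}\cosh^{-2}(y/2-nu)\ge0$, define
$$F(u,y)=\mathbb E_{u,y}\exp\int_u^\infty V(v,Y_v)\,dv\ \ge1,$$
$$\Gamma(r,x)=r^be^{\tilde bu}\Big(\frac{\pi}{2r\cosh(y/2)}\Big)^{2b}\frac{F(u,y)}{\vartheta(u,y)^{2/\kappa}},\tag{5}$$
$$\Gamma_{\langle s\rangle}(r,x)=\sum_{m\in\mathbb Z}e^{2\pi ms/\kappa}\,\Gamma(r,x-2\pi m).$$
In the notation of [Z3, §4.2], $F=\widehat\Psi_q$, $\vartheta=\widehat\Theta_{I,q}$, and $\Gamma$ is a constant multiple of $\Gamma_0$. By Zhan's construction [Z2, §§5, 7], these functions are finite and smooth, and both $\Gamma$ and $\Gamma_{\langle s\rangle}$ solve
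$$\partial_r\Gamma=\tfrac\kappa2\Gamma''+\mathbf H_I\Gamma'+b\,\mathbf H_I'\Gamma.\tag{6}$$

By definition, $\Lambda_{\kappa;\langle s\rangle}=\kappa\Gamma_{\langle s\rangle}'/\Gamma_{\langle s\rangle}$, and $\nu$ is the law of the solution of
$$d\xi_t=\sqrt\kappa\,dB_t+\Lambda_{\kappa;\langle s\rangle}(r,X_t)\,dt.$$
The drift is $2\pi$-periodic. So there is no explosion before time $p$, and the choice of lifts does not affect $\beta$. In other doubly connected domains the process is defined by conformal invariance.

Let $\mu_w$ be the law obtained with the drift $\kappa\Gamma'/\Gamma$ instead. This law does depend on the lift $w$.

### Standard facts

**(F1) Curves.** Under the law $\mathbb W$ of $\xi=x_0+\sqrt\kappa B$, the trace exists and is simple. Conversely, a simple curve from $z_0$ in $\mathbb A_p$ is a Loewner trace once it is parametrized so that $\mathbb A_p\setminus\beta[0,t]$ has modulus $p-t$ [Z1]. If it ends on the inner circle, its lifetime is $p$. Chordal SLE$_\kappa$ is simple, stays inside its domain and converges to its target [RS]. We therefore regard all laws as measures on $C[0,p)$, with its natural filtration $(\mathcal F_t)$.

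**(F2) Capacity** ([LSW, §5], [Z1, §2]). Let $\psi$ map a neighbourhood of the curve $\eta$ in $\mathbb S_p$ conformally into the upper half-plane $\mathbb H$, with real boundary values near $x_0$. Let $G_t$ be the chordal Loewner maps of $\psi\circ\eta$, and let $\psi_t=G_t\circ\psi\circ g_t^{-1}$. Then $\psi(\eta[0,t])$ gains half-plane capacity at rate $2\psi_t'(\xi_t)^2$.

**(F3) Brownian measures** [LW, §§3, 5]. Let $K_\Omega$ be the boundary Poisson kernel, normalized by $K_{\mathbb H}(x,x')=(x-x')^{-2}$. It is conformally covariant with weight one at each point. If $\Omega'\subset\Omega$ agree near the two points, then $K_{\Omega'}/K_\Omega$ is the probability that the Brownian excursion between them in $\Omega$ stays in $\Omega'$.

Let $\gamma$ be a simple curve growing from $\mathbb R$ into $\mathbb H$, with Loewner maps $G_t$, driving function $U_t$ and half-plane capacity $2v(t)$. On loops in $\mathbb H$ that meet $\gamma[0,t_1]$, the loop measure decomposes into Brownian bubbles:
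$$\mu_{\rm loop}=\int_0^{t_1}G_t^{-1}\circ\mu^{\rm bub}_{\mathbb H}(U_t)\,dv(t).\tag{7}$$
If $\Omega'\subset\Omega\subset\mathbb H$ agree with $\mathbb H$ near $x$, then by the definition of $\mu^{\rm bub}$, the bubbles at $x$ that stay in $\Omega$ but not in $\Omega'$ have mass
$$\lim_{x'\to x}\big(K_\Omega-K_{\Omega'}\big)(x,x').\tag{8}$$
The loop measure is conformally invariant. Also $\ell_\Omega(A,B)<\infty$ if $\Omega$ is bounded and $\operatorname{dist}(A,B)>0$.

*Normalization.* As in [Z3], $\mu_{\rm loop}$ is normalized so that (7) holds as written. It is then half of the loop measure $\mathsf m$ of [L, JL], where the exponent reads $\frac c2\mathsf m$. The statement in [LW] omits this factor of two. As a check, in a long cylinder of circumference $2\pi$ the noncontractible loops have $\mathsf m$-mass $\sum_{n\ne0}2(2\pi n)^{-2}=\frac16$ per unit length, while the noncontractible bubbles have mass $\sum_{n\ne0}(2\pi n)^{-2}=\frac1{12}$.

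**(F4) Absolute continuity** [D, Theorem 4.3.5]. Let $\lambda,\mu$ be probability measures with $d\lambda=M_n\,d\mu$ on $\mathcal F_{t_n}$, where $t_n\uparrow p$. If $\limsup M_n<\infty$ holds $\lambda$-almost surely, then $\lambda\ll\mu$, with density $\lim M_n$.

## 3. Three lemmas

In this section $w$ is fixed, $\mu=\mu_w$, and $E=\{\eta(t)\to w\text{ as }t\to p\}$.

### A zero–one law

**Lemma 2.** *The equation defining $\mu$ does not explode before time $p$. Moreover, $F(u,Y_u)\to1$ $\mu$-almost surely, and $\mu(E)\in\{0,1\}$.*

*Proof.* By (2), (3), (5) and the identity $1-\kappa b=\tau$, the drift of $X$ under $\mu$ is
$$\kappa\frac{\Gamma'}\Gamma+\mathbf H_I=\frac\pi r\Big(\tau\tanh\frac y2+\kappa\frac{F'}F\Big)-\frac xr.$$
In terms of $Y_u=\pi X_t/r$, the equation for $\mu$ is therefore
$$dY_u=\sqrt\kappa\,d\hat B_u+\Big(\tau\tanh\frac{Y_u}2+\kappa\frac{F'}F(u,Y_u)\Big)du,\tag{9}$$
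where $\hat B$ is a Brownian motion.

Let $\mathbb P=\mathbb P_{u_0,\pi X_0/p}$ and $I_u=\int_{u_0}^uV(v,Y_v)\,dv$. Under $\mathbb P$,
$$e^{I_u}F(u,Y_u)=\mathbb E\big[e^{I_\infty}\mid Y_v,\ v\le u\big]$$
is a uniformly integrable martingale with limit $e^{I_\infty}\in[1,\infty)$. Hence $F(u,Y_u)\to1$ $\mathbb P$-almost surely. By Girsanov's theorem, weighting $\mathbb P$ by this martingale gives a solution of (9) for all time. The solution is unique because the drift is smooth. So there is no explosion, and the law of the whole path $Y$ under $\mu$ is equivalent to $\mathbb P$. This proves the first two claims.

Next, the tail $\sigma$-field of $\mathbb P$ is trivial. Take two independent copies of (4), started at the same time from different points. Since $\tau\le0$, their distance until they meet is at most its initial value plus $\sqrt{2\kappa}$ times a Brownian motion. So they meet almost surely, and we let them move together afterwards. It follows that, for a tail event $A$, $\mathbb P_{u,y}(A)$ does not depend on $y$. Thus $\mathbb P(A\mid Y_v,\,v\le u)$ is deterministic. It converges to $\mathbf 1_A$, so $\mathbb P(A)\in\{0,1\}$.

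Finally, fix $t<p$. The event $E$ occurs exactly when the curve $t'\mapsto g_t(\eta(t'))-\operatorname{Re}g_t(w)$, $t'\ge t$, converges to $i(p-t)$. By (3), this curve is the Loewner trace driven by
$$X_{t'}-\int_t^{t'}\mathbf H_I(p-v,X_v)\,dv,$$
which depends only on $(X_v)_{v\ge t}$. So $E$ agrees almost surely with a tail event of $Y$. ∎

### The density before the terminal time

Call $D\subset\mathbb A_p$ *admissible* if it is a simply connected domain and $\mathbb A_p\setminus D$ is at positive distance from $z_0$ and $w_0$. Let $\tilde D\subset\mathbb S_p$ be the lift of $D$ that contains a half-disc about $x_0$. It is disjoint from its nonzero $2\pi\mathbb Z$-translates, and it contains a half-disc about exactly one lift of $w_0$. In the rest of §3 we assume that this lift is $w$.

Let $\lambda_D$ be the law of chordal SLE$_\kappa$ in $D$ from $z_0$ to $w_0$. Let $T\le p$ be the time at which $\beta$ leaves $D$. For $t<T$ put
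$$D_t=g_t(\tilde D\setminus\eta[0,t]),\qquad Q_t=\frac{K_{D_t}(\xi_t,g_t(w))}{K_{\mathbb S_r}(\xi_t,g_t(w))},\qquad \ell_t=\ell_{\mathbb A_p}(\beta[0,t],\mathbb A_p\setminus D).$$
Put also
$$C_p(u)=p^{-b}\exp\Big(-\tilde bu_0-6\tilde b\int_{u_0}^u\chi(v)\,dv\Big).$$
Since $\chi$ decays exponentially, $C_p(u)$ has a limit $C_p\in(0,\infty)$ as $u\to\infty$.

**Lemma 3.** *On $\mathcal F_t$, for each $t<p$, we have $K_{\tilde D}(x_0,w)^b\,d\lambda_D=\Gamma(p,X_0)\,M_t\,d\mu$, where*
$$M_t=\mathbf 1_{\{t<T\}}\,C_p(u)\,Q_t^b\,e^{c\ell_t}\,\frac{\vartheta(u,Y_u)^{2/\kappa}}{F(u,Y_u)}.$$

*Proof.* We compute the densities of both laws with respect to $\mathbb W$ and divide.

*Step 1: the law $\mu$.* Let $R_t=g_t'(w)^b\,\Gamma(r,X_t)$. By (3), (6) and Itô's formula, $dR_t/R_t=(\Gamma'/\Gamma)(r,X_t)\,d\xi_t$ under $\mathbb W$. Girsanov's theorem and non-explosion give
$$R_0\,d\mu=R_t\,d\mathbb W\quad\text{on }\mathcal F_t.\tag{10}$$

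*Step 2: the law $\lambda_D$.* Let $\phi:\tilde D\to\mathbb H$ be conformal and onto, with $\phi(x_0)=0$ and $|\phi(z)|\sim|z-w|^{-1}$ as $z\to w$. Let $G_t$ be the chordal Loewner maps of $\phi\circ\eta$. Set
$$\phi_t=G_t\circ\phi\circ g_t^{-1}:D_t\to\mathbb H,\qquad U_t=\phi_t(\xi_t),\qquad A_j=\phi_t^{(j)}(\xi_t).$$
Let $S_t=A_3/A_1-\frac32(A_2/A_1)^2$ be the Schwarzian derivative of $\phi_t$ at $\xi_t$. Since $|\phi_t(z)|\sim g_t'(w)/|z-g_t(w)|$ near $g_t(w)$,
$$K_{D_t}(\xi_t,g_t(w))=A_1/g_t'(w).\tag{11}$$

By (F2), the chain rule and (1),
$$\begin{aligned}\partial_t\phi_t(z)&=\frac{2A_1^2}{\phi_t(z)-U_t}-\phi_t'(z)\,\mathbf H(r,z-\xi_t)\\&=-3A_2+\Big(\frac{A_2^2}{2A_1}-\frac43A_3-\Big(\rho(r)-\frac1r\Big)A_1\Big)(z-\xi_t)+O\big((z-\xi_t)^2\big).\end{aligned}$$
Under $\mathbb W$, Itô's formula now gives, for $t<T$,
$$dU_t=A_1\,d\xi_t-\kappa bA_2\,dt,\qquad \frac{dA_1^b}{A_1^b}=b\frac{A_2}{A_1}\,d\xi_t-k_t\,dt,$$
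where $k_t=b(\rho(r)-1/r)-\frac c6S_t$. So $N_t=A_1^b\exp\int_0^tk_v\,dv$ is a local martingale on $[0,T)$.

Let $T_n$ be the first time at which $t\ge p-1/n$, or $\operatorname{dist}(\beta(t),\mathbb A_p\setminus D)\le1/n$, or $N_t\ge n$. Then $T_n\uparrow T$. Under $(N_{T_n}/N_0)\mathbb W$, the process $\xi$ has drift $\kappa bA_2/A_1$ until $T_n$, so $dU_t=\sqrt\kappa A_1\,dB_t$. By (F2), the curve up to $T_n$ is then a time-changed chordal SLE$_\kappa$ in $D$. Letting $n\to\infty$ and using $\lambda_D(T=p)=1$, we get
$$N_0\,d\lambda_D=\mathbf 1_{\{t<T\}}N_t\,d\mathbb W\quad\text{on }\mathcal F_t.\tag{12}$$

*Step 3: the loop term.* Map the unit disc onto $\mathbb H$, and apply (7) and (8) to the images of $\beta$, $\mathbb A_p$ and $D$. If $\psi_t$ is the corresponding change of coordinates in (F2), then $dv=\psi_t'(\xi_t)^2dt$, while covariance multiplies (8) by $\psi_t'(\xi_t)^{-2}$. These factors cancel, so
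$$\frac{d\ell_t}{dt}=\lim_{x\to0}\big(K_{\mathbb S_r/2\pi\mathbb Z}-K_{D_t}\big)(\xi_t,\xi_t+x).$$
The first kernel is the sum of the strip kernels over translates. By (1), it equals
$$\sum_{n\in\mathbb Z}\Big(\frac{\pi}{2r}\Big)^2\sinh^{-2}\frac{\pi(x-2\pi n)}{2r}=-\frac12\Big(\mathbf H'(r,x)+\frac1r\Big)=\frac1{x^2}-\frac{\rho(r)}2+o(1).$$
The second is
$$\frac{\phi_t'(\xi_t)\,\phi_t'(\xi_t+x)}{(\phi_t(\xi_t+x)-\phi_t(\xi_t))^2}=\frac1{x^2}+\frac{S_t}6+o(1).$$
Thus $d\ell_t/dt=-S_t/6-\rho(r)/2$, and so $k_t=c\,d\ell_t/dt+6\tilde b\rho(r)-b/r$. Since $\rho(r)\,dt=(\frac16-\chi(u))\,du$, integration gives
$$\exp\int_0^tk_v\,dv=C_p(u)\,r^be^{\tilde bu}\,e^{c\ell_t}.\tag{13}$$

Finally, $K_{\mathbb S_r}(\xi_t,g_t(w))=\big(\pi/(2r\cosh(Y_u/2))\big)^2$. So (5), (11) and (13) give $N_t/R_t=M_t$ for $t<T$. As $N_0=K_{\tilde D}(x_0,w)^b$ and $R_0=\Gamma(p,X_0)$, the lemma follows from (10) and (12). ∎

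### A curve that reaches its target

The last lemma is deterministic.

**Lemma 4.** *If $\eta$ is a simple curve in $\tilde D$ from $x_0$ to $w$, then $\vartheta(u,Y_u)\to1$ and $Q_t\to1$ as $t\to p$.*

*Proof.* Fix $\varepsilon_0<p/2$ with $B(w,2\varepsilon_0)\cap\mathbb S_p\subset\tilde D$. Let
$$\delta=\sup_{t'\ge t}|\eta(t')-w|,\qquad d=\log(\varepsilon_0/\delta)-2\pi.$$
Then $d\to\infty$ as $t\to p$, and we may assume $d>0$.

The map $f=(\pi/r)g_t$ sends $\eta(t,p)$ to a crosscut $\gamma$ joining the two sides of $\mathbb S_\pi$. Let $a_-\le a_+$ be the real parts of its endpoints, so that $a_+-a_-=|Y_u|$. We claim that
$$\mathcal R:=(a_--d,\,a_++d)\times(0,\pi)\ \subset\ f(\tilde D\setminus\eta[0,t]).\tag{14}$$

For $\delta<\varepsilon\le\varepsilon_0$, let $\alpha^\pm_\varepsilon$ be the arc of the circle $|z-w|=\varepsilon$ that enters the strip at $w\pm\varepsilon$ and stops when it first meets $\eta$. It stops on $\eta(0,t)$. So the curves $f(\alpha_\varepsilon^+)$ are disjoint crosscuts joining the two sides of $\mathbb S_\pi$. They lie to the right of $\gamma$, and move to the right as $\varepsilon$ increases.

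Suppose $f(\alpha^+_{\varepsilon_0})$ has a point with real part at most $a_++k$, where $k\ge0$. Every $f(\alpha_\varepsilon^+)$ lies between $\gamma$ and this crosscut, so its closure meets $\{a_+\le\operatorname{Re}z\le a_++k\}$. It therefore has length at least $\pi$ inside
$$\mathcal R'=[a_+-\pi,\ a_++k+\pi]\times[0,\pi],$$
because it either crosses $\mathcal R'$ from top to bottom or reaches a vertical side. By Cauchy–Schwarz,
$$\pi^2\le\pi\varepsilon\int_{\alpha_\varepsilon^+\cap f^{-1}(\mathcal R')}|f'(z)|^2\,|dz|.$$
Dividing by $\pi\varepsilon$ and integrating over $\varepsilon$ gives
$$\pi\log(\varepsilon_0/\delta)\le\operatorname{area}(\mathcal R')=\pi(k+2\pi),$$
that is, $k\ge d$. Hence $f(\alpha^+_{\varepsilon_0})$ misses $\mathcal R$. By symmetry, so does $f(\alpha^-_{\varepsilon_0})$.

Let $J$ be the Jordan curve formed by $[w-\varepsilon_0,w+\varepsilon_0]$, the two arcs $\alpha^\pm_{\varepsilon_0}$, and the piece of $\eta(0,t)$ between their ends. The connected set $f^{-1}(\mathcal R)$ misses $J$ and contains the points just below $w$, so it lies inside $J$. The domain $\tilde D\cup B(w,2\varepsilon_0)$ is simply connected and contains $J$, so it contains the inside of $J$. This proves (14).

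We have $f(z+2\pi)=f(z)+2u$, and $\tilde D$ is disjoint from $\tilde D+2\pi$. So (14) shows that $\mathcal R$ is disjoint from $\mathcal R+2u$. Thus $2u-|Y_u|\ge2d\to\infty$, and $\vartheta(u,Y_u)\to1$.

By (14) again, $Q_t$ is at least the probability that the Brownian excursion in $\mathbb S_\pi$ between the endpoints of $\gamma$ stays in $\mathcal R$. The map $z\mapsto e^{z-a_+-d}$ sends $\mathbb S_\pi\cap\{\operatorname{Re}z<a_++d\}$ to the unit half-disc. It sends the endpoints to points $x'<0<x$ of modulus at most $e^{-d}$. The half-disc has kernel $(x-x')^{-2}-(1-xx')^{-2}$. So the excursion reaches the right side of $\mathcal R$ with probability
$$\frac{(x-x')^2}{(1-xx')^2}\le4e^{-2d}.$$
The left side is symmetric. Hence $1-8e^{-2d}\le Q_t\le1$. ∎

## 4. Proof of the theorem

**Proposition 5.** *For every lift $w$ of $w_0$, the curve $\eta$ converges to $w$ $\mu_w$-almost surely. If $D$ is admissible and $\tilde D$ contains a half-disc about $w$, then*
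$$K_{\tilde D}(x_0,w)^b\,d\lambda_D=C_p\,\Gamma(p,X_0)\,\mathbf 1_{\{\beta\subset D\}}\,e^{c\,\ell_{\mathbb A_p}(\beta,\mathbb A_p\setminus D)}\,d\mu_w.\tag{15}$$

*Proof.* Such domains exist for every $w$: take $\tilde D$ to be the parallelogram with vertices $x_0\pm\pi$ and $w\pm\pi$. Fix any such $D$, and let $E_D=E\cap\{\beta\subset D\}$. By (F1), $\lambda_D(E_D)=1$.

On $E_D$, the curve $\beta$ is at positive distance from $\mathbb A_p\setminus D$. So $\ell_t$ increases to the finite limit $\ell=\ell_{\mathbb A_p}(\beta,\mathbb A_p\setminus D)$. By Lemma 4,
$$M_t\,F(u,Y_u)\longrightarrow C_p\,e^{c\ell}\quad\text{on }E_D.\tag{16}$$
Since $F\ge1$, it follows that $\limsup M_t<\infty$ $\lambda_D$-almost surely. By Lemma 3 and (F4), $\lambda_D\ll\mu_w$ and
$$K_{\tilde D}(x_0,w)^b\,d\lambda_D=\Gamma(p,X_0)\,\big(\lim_nM_{t_n}\big)\,d\mu_w .$$

In particular $\mu_w(E)>0$, so $\mu_w(E)=1$ by Lemma 2. Off $E_D$, the limit vanishes $\mu_w$-almost surely, because $\lambda_D(E_D)=1$. On $E_D$, it equals $C_pe^{c\ell}$ $\mu_w$-almost surely, by (16) and Lemma 2. Finally, $E_D$ and $\{\beta\subset D\}$ differ by a $\mu_w$-null set. ∎

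**Proof of Theorem 1(b).** The derivation of (10) applies equally to $\nu$ and $\Gamma_{\langle s\rangle}$. Replacing $w$ by $w+2\pi m$ leaves $g_t'(w)$ unchanged and replaces $X_t$ by $X_t-2\pi m$. Summing (10) over $m$ therefore gives
$$\Gamma_{\langle s\rangle}(p,X_0)\,\nu=\sum_{m\in\mathbb Z}e^{2\pi ms/\kappa}\,\Gamma(p,X_0-2\pi m)\,\mu_{w+2\pi m}\tag{17}$$
on each $\mathcal F_t$, and hence on the whole $\sigma$-field. In particular, $\beta$ converges to $w_0$ $\nu$-almost surely.

Let $D$ be any admissible domain. Let $m=m(D)$ be the integer for which $\tilde D$ contains a half-disc about $w+2\pi m$. By Proposition 5, only the $m$-th term of (17) charges $\{\beta\subset D\}$. So (15) gives
$$Z_D\,d\lambda_D=\mathbf 1_{\{\beta\subset D\}}\,e^{c\,\ell_{\mathbb A_p}(\beta,\mathbb A_p\setminus D)}\,d\nu,\qquad Z_D=\frac{e^{2\pi ms/\kappa}\,K_{\tilde D}(x_0,w+2\pi m)^b}{C_p\,\Gamma_{\langle s\rangle}(p,X_0)}.\tag{18}$$
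Taking $D=\mathbb A_p\setminus L$ proves (b). ∎

**Proof of Theorem 1(a).** Let $A=\mathbb A_p\setminus L$. Let $h$ map $A$ conformally onto some $\mathbb A_q$, inner circle to inner circle. Its lift $\tilde h$ commutes with translation by $2\pi$. In $\mathbb A_q$ we use the marked points $h(z_0),h(w_0)$ and their lifts $\tilde h(x_0),\tilde h(w)$.

Let $D\subset A$ be admissible. Then $h(D)$ is admissible in $\mathbb A_q$, and $m(h(D))=m(D)$. Apply (18) to $h(D)$ and pull back by $h$. Chordal SLE and the loop measure are conformally invariant, so
$$Z_{h(D)}\,d\lambda_D=\mathbf 1_{\{\beta\subset D\}}\,e^{c\,\ell_A(\beta,A\setminus D)}\,d\nu_L.\tag{19}$$
Sorting loops according to whether they meet $L$ gives
$$\ell_{\mathbb A_p}(\beta,\mathbb A_p\setminus D)=\ell_{\mathbb A_p}(\beta,L)+\ell_A(\beta,A\setminus D).$$
All three terms are finite for a curve in $D$ from $z_0$ to $w_0$. Comparing (18) with (19), we obtain
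$$d\nu_L=Z^{-1}e^{c\,\ell_{\mathbb A_p}(\beta,L)}\,d\nu\quad\text{on }\{\beta\subset D\},\tag{20}$$
where $Z=Z_D/Z_{h(D)}$. By covariance of $K$ and periodicity of $\tilde h'$,
$$Z=\big(\tilde h'(x_0)\,\tilde h'(w)\big)^b\ \frac{C_q\,\Gamma_{\langle s\rangle}\big(q,\tilde h(x_0)-\operatorname{Re}\tilde h(w)\big)}{C_p\,\Gamma_{\langle s\rangle}(p,x_0-\operatorname{Re}w)}.$$
This constant does not depend on $D$.

Both $\nu_L$ and the restriction of $\nu$ to $\{\beta\cap L=\emptyset\}$ are carried by simple curves in $A$ from $z_0$ to $w_0$. For such a curve, the region between two consecutive lifts of $h(\beta)$ contains a polygonal path that joins the two sides of $\mathbb S_q$, avoids the closures of both lifts, and has vertices in $\mathbb Q+iq\mathbb Q$. We may take this path to be simple. If $\zeta$ is its projection, then $D=h^{-1}(\mathbb A_q\setminus\zeta)$ is admissible and contains $\beta$. There are only countably many such $D$. So (20) holds on all of $\{\beta\cap L=\emptyset\}$, which proves (a). ∎
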